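\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=\alph*),font=\upshape}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ques}[theo]{Question}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
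\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Lev}{\mathsf{L}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}

\begin{document}

\title[Complex-hyperk\"ahler metrics far from twistor cycles]{The discriminant of the K3 cycle space and complex-hyperk\"ahler metrics far from twistor cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greb and Schwald proved that the K3 surfaces over a small deformation of a twistor cycle share a complex-hyperk\"ahler metric. We study this property on the whole cycle space. A cycle carries a differentiably trivial family of K3 surfaces if and only if it lies outside an explicit divisor. In particular, the theorem of Greb and Schwald fails on this divisor. We prove that there is no further obstruction near the real cycles of nodal K3 surfaces and near all complex Kummer cycles. As a consequence, every complex cycle is isogenous to one that carries a complex-hyperk\"ahler metric. We also replace the canonical conformal structures of Greb and Schwald by canonical metrics, in every dimension.
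\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be the four-manifold underlying a K3 surface, $\Lambda$ the K3 lattice and $\Omega\subset\P(\Lambda_\C)$ the period domain. A Ricci-flat metric on $M$ is K\"ahler for a sphere of complex structures. Their periods sweep out a real conic in $\Omega$, called a \emph{twistor cycle}. Twistor cycles form a totally real submanifold of the $57$-dimensional \emph{cycle space} $C_1(\Omega)$, the component containing them in the space of smooth conics in $\Omega$. The points of $C_1(\Omega)$ are called \emph{complex cycles}. The groups $G_0=\SO_0(\Lambda_\R)$ and $\Gamma=\operatorname{O}^+(\Lambda)$ act on this space.

Fels--Huckleberry--Wolf \cite[p.~236]{FHW} and Looijenga \cite[Question~3.1]{Loo} asked for the geometric meaning of non-real cycles. Greb and Schwald \cite[Theorem~7.4]{GS} gave an answer on some neighborhood $U$ of the twistor cycles. They constructed a canonical $\Gamma$-equivariant family of holomorphic conformal structures over $U$. They also showed that the K3 surfaces over each $C\in U$ are induced by a single complex-hyperk\"ahler metric on $M$. Let us call a cycle \emph{realized} if it has this last property (Definition~\ref{realized}). Their argument is perturbative and does not control the size of $U$, so it leaves the following question open.

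\begin{ques}\label{question}
Which complex cycles are realized? Is every complex cycle realized?
\end{ques}

\subsection{The discriminant}
Let $\Delta=\{\delta\in\Lambda\mid\langle\delta,\delta\rangle=-2\}$ be the set of roots, and put $H_\delta=\Omega\cap\P(\delta^\perp)$. We define
\[
\D_\delta=\{C\in C_1(\Omega)\mid C\text{ is tangent to or contained in }H_\delta\},\qquad \D=\bigcup_{\delta\in\Delta}\D_\delta .
\]
The \emph{discriminant} $\D$ turns out to be a closed analytic hypersurface. It governs the differential topology of Question~\ref{question} on the entire cycle space.

\begin{thm*}[\ref{trivial}]
A complex cycle is the period curve of a differentiably trivial family of K3 surfaces if and only if it does not lie on $\D$. In particular, no cycle on $\D$ is realized.
\end{thm*}

Hence $C_1(\Omega)$ cannot be the moduli space of any type of structure on $M$ that induces a smooth family of complex structures with the given cycle as its period curve. Along the way we find a dense open subset of $C_1(\Omega)$ that is a maximal domain for the universal deformation of twistor families (Corollary~\ref{maximal}). Such a domain was asked for in \cite[Section~8]{GS}.

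\subsection{Existence of complex-hyperk\"ahler metrics}
We call a real cycle \emph{nodal} if the roots orthogonal to it are of the form $\pm\delta_1,\dots,\pm\delta_l$ with $l\ge0$ mutually orthogonal $\delta_i$. The case $l=0$ is that of twistor cycles, and the real cycles that are not nodal have codimension six among all real cycles. A \emph{Kummer cycle} is a complex cycle orthogonal to the sixteen exceptional classes of some marked Kummer surface. We impose no reality or positivity condition on it. Our main result determines the realized cycles exactly near both loci.

\begin{thm*}[\ref{main}]
There is a $\Gamma$-stable open set $W\subset C_1(\Omega)$, containing all nodal real cycles and all Kummer cycles, such that a cycle $C\in W$ is realized if and only if $C\notin\D$.
\end{thm*}

Kummer cycles reach arbitrarily far into the cycle space. This leads to a statement about all complex cycles.

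\begin{thm*}[\ref{isogeny}]
Every $G_0$-orbit in $C_1(\Omega)$ contains realized cycles. More precisely, for every complex cycle $C$ there is an isometry $\phi$ of $\Lambda_\Q$ such that $\phi(C)$ is realized.
\end{thm*}

Thus the theorem of Greb and Schwald is false on the whole cycle space, but it holds there up to isogeny. We do not know whether every cycle outside $\D$ is itself realized.

\subsection{Canonical metrics and higher dimensions}
In \cite[Section~8]{GS} it is also asked whether the conformal structures have canonical $\Gamma$-equivariant representatives, and whether the construction extends to irreducible holomorphic-symplectic (IHS) manifolds of higher dimension. Theorem~\ref{canonical} gives a positive answer to both questions. The additional ingredient is a natural normalization of the parametrization of a conic in an IHS period domain (Lemma~\ref{positive}).

\subsection{Methods and earlier work}
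As in \cite{GS}, the metrics come from Penrose's Non-linear Graviton Construction \cite{Pen}, and families are deformed by means of the Extension Theorem of Brecan--Kirschner--Schwald \cite{BKS}. Families with a prescribed period curve exist by \cite[Theorem~4.4]{GS} for K3 surfaces and by work of Philippe \cite{Phi} in general. Our obstruction uses Baraglia's detection of non-trivial K3 bundles by Seiberg--Witten invariants \cite{Bar}; see also \cite{LL,Smi}.

The existence proof glues Eguchi--Hanson spaces into an orbifold. Twistor versions of this gluing for Riemannian metrics are due to Topiwala \cite{Top} and LeBrun--Singer \cite{LS}. In their setting a real structure singles out the four-manifold inside the space of sections. Here there is no real structure, and the four-manifold has to be built by hand. Moreover, the two points of $C\cap H_\delta$ may be arbitrarily close to each other. We handle this by rescaling the base curve as well as the fibers. The resulting neck degenerates, but the error terms that matter are integrable along it.

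\part{Preliminaries}

\section{Triples, conics and spaces of sections}

\subsection{Complex-hyperk\"ahler metrics}
We describe metrics by $2$-forms, following Pleba\'nski \cite{Ple}.

\begin{defi}[Triples]
A \emph{triple} on a smooth manifold $N$ of dimension $4n$ is a polynomial $\omega(\zeta)=\omega_0+\zeta\omega_1+\zeta^2\omega_2$ of closed complex $2$-forms which at each point can be written in some complex coframe as
\begin{equation}\label{normalform}
\omega(\zeta)=\sum_{h=1}^n(e^{2h-1}+\zeta f^{2h-1})\wedge(e^{2h}+\zeta f^{2h}).
\end{equation}
We put $\omega(\infty)=\omega_2$. The \emph{metric} of the triple is $g=\sum_h(e^{2h-1}f^{2h}-e^{2h}f^{2h-1})$. The triple is \emph{elliptic} if no $\omega(\zeta)$, $\zeta\in\P^1$, has a non-zero real vector in its kernel. Holomorphic triples on complex manifolds of complex dimension $4n$ are defined by the same formula.
\end{defi}

If $v=v'+v''$ with $v'\in\ker\omega_2$ and $v''\in\ker\omega_0$, then $g(v,v)=\omega_1(v',v'')$. So $g$ is well defined and depends smoothly on the triple. A matrix in $\GL(2,\C)$ acts by $\omega(\zeta)\mapsto(c\zeta+d)^2\omega\bigl(\frac{a\zeta+b}{c\zeta+d}\bigr)$. This preserves ellipticity and multiplies $g$ by the determinant.

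It is classical that the forms of a triple are parallel, so that $g$ is complex-hyperk\"ahler in the sense of \cite{GS}. On a simply connected manifold every complex-hyperk\"ahler metric arises in this way. Ellipticity says that $\ker\omega(\zeta)$ is the $(0,1)$-bundle of a complex structure $J_\zeta$. These are the complex structures \emph{induced} by $g$. The closed form $\omega(\zeta)^n\wedge d\zeta$ then turns $N\times\P^1$ into a complex manifold fibered over $\P^1$, the \emph{twistor space} of the triple. The curves $\{m\}\times\P^1$ are \emph{regular sections}, meaning that their normal bundle is $\O(1)^{\oplus2n}$.

For $n=1$, condition \eqref{normalform} is equivalent to $\omega(\zeta)^2=0$ and $\omega_0\wedge\omega_2\ne0$. In this case the null cone of $g$ is the union of the kernels of the $\omega(\zeta)$. Hence the triple is elliptic if and only if $g$ has no non-zero real null vector.

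\subsection{Normalized parametrizations}
In this subsection, $\Lambda$ may be any lattice with three positive directions. For a point $p=[x]$ of its period domain, let $\Pi_p$ be the positive plane spanned by $\Re x$ and $\Im x$. The real space $\Pi_p^\perp$ is Lorentzian, and we choose a positive cone in it continuously in $p$.

A smooth conic $C$ in the period domain spans a three-space $V\subset\Lambda_\C$. It has a \emph{quadratic parametrization} $x(\zeta)=x_0+\zeta x_1+\zeta^2x_2$, which is unique up to $\GL(2,\C)$. Differentiating $\langle x,x\rangle=0$ shows that $\langle x',x'\rangle$ is a non-zero constant. We scale it to be $-4$. For $p=[x(\zeta)]$, there is a unique vector
\[
k(C,p)\in V\cap(\Pi_p^\perp)_\C\qquad\text{with}\qquad k(C,p)\equiv\tfrac i2\,x'(\zeta)\pmod{x(\zeta)},
\]
and it satisfies $\langle k,k\rangle=1$. A change of parametrization multiplies $k$ by the determinant. So $k$ is defined on all of $C$, up to one overall sign. We put $\kappa(C,p)=\Re k(C,p)$.

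\begin{lemm}[Positivity]\label{positive}
We have $\langle\kappa(C,p),\kappa(C,p)\rangle>0$ for all $p\in C$.
\end{lemm}

\begin{proof}
Write $k=\kappa+i\lambda$. Then $\langle\kappa,\lambda\rangle=0$ and $\langle\lambda,\lambda\rangle=\langle\kappa,\kappa\rangle-1$. If the claim fails, then $\kappa$ and $\lambda$ span a negative semi-definite subspace of $\Pi_p^\perp$. They are therefore orthogonal to some $z\in\Pi_p^\perp\setminus\{0\}$ with $\langle z,z\rangle\ge0$.

Choose a parametrization with $p=[x_2]$. Then $z$ is orthogonal to $x_2$ and $x_1$, and after multiplying $x$ by a constant we may assume $\langle z,x_0\rangle\in\R$. Thus $\Im x(\zeta)$ is a positive vector in $z^\perp$ for every $\zeta\in\C$. Since $z^\perp\cap\Pi_p^\perp$ is negative semi-definite, the projection of $\Im x(\zeta)$ to $\Pi_p$ never vanishes. But for $|\zeta|\to\infty$ this projection is asymptotic to $\Im(\zeta^2x_2)$, which has winding number $\pm2$. This is a contradiction.
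\end{proof}

We fix the sign of $k$ by requiring $\kappa$ to lie in the positive cone, and then call the parametrization \emph{normalized}. Normalized parametrizations are unique up to $\SL(2,\C)$. For a twistor cycle, $k=\kappa$ is the K\"ahler class of square one.

\begin{defi}[Realized cycles]\label{realized}
A cycle $C\in C_1(\Omega)$ is \emph{realized} if there are an elliptic triple $\omega$ on $M$ and a marking of $M$ such that $[\omega(\zeta)]$ is a quadratic parametrization of $C$.
\end{defi}

\subsection{The canonical metric}
A family of IHS manifolds over $\P^1$ is called \emph{quadratic} if its period map is an isomorphism onto a smooth conic. A \emph{slice} of a holomorphic triple on a complex $4n$-manifold $S$ is a smooth map from a real $4n$-manifold to $S$ under which the triple pulls back to an elliptic triple. For maps with compact domain, this condition is open in the $C^1$-topology.

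\begin{theo}[Canonical metrics in all dimensions]\label{canonical}
Let $B$ be a complex manifold, $\cC\to B$ a $\P^1$-bundle, and $\cX\to\cC$ a family of IHS manifolds such that each $X_b\to C_b$ is quadratic. Let $S\to B$ be the space of regular sections of the families $X_b\to C_b$.
\begin{enumerate}
\item The map $S\to B$ is a submersion. It carries a canonical holomorphic family of complex-hyperk\"ahler metrics, which is compatible with base change and with all isomorphisms of families.
\item If $N\to S_b$ is a slice and $N$ is closed and connected, then the twistor space of the induced triple is $X_b\to C_b$.
\item The set of $b\in B$ admitting such a slice is open. It contains every $b$ for which $X_b$ is a twistor family. In that case the canonical metric complexifies the hyperk\"ahler metric whose K\"ahler classes have square one.
\end{enumerate}
\end{theo}

\begin{proof}
The map $S\to B$ is a submersion by Kodaira's stability theorem \cite{Kod}. Locally on $B$, choose a marking and normalized parametrizations $x_b$, where the positive cones are those containing the K\"ahler classes. Let $\Theta(\zeta)$ be the holomorphic $2$-form of class $x_b(\zeta)$ on the fiber over $\zeta$. Put $\omega(\zeta)=\ev_\zeta^*\Theta(\zeta)$, where $\ev_\zeta$ evaluates sections at $\zeta$.

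The normal bundle of a regular section is $T\otimes\O(1)$ for a vector space $T$, and $\Theta$ induces a symplectic form on $T$. Tangent vectors of $S_b$ are polynomials $e+\zeta f$ with $e,f\in T$. So $\omega$ has the form \eqref{normalform}. Its metric is invariant under $\SL(2,\C)$. The normalization only uses the Beauville--Bogomolov form and the positive cone, so the metric is independent of all choices. This proves a).

On a slice, $\ev_\zeta^*\Theta(\zeta)$ has no real kernel. Hence $\ev_\zeta$ is a local diffeomorphism from $N$ to a simply connected closed manifold, and therefore a diffeomorphism. This gives b).

Since $S\to B$ is a submersion, a slice with compact domain deforms into the nearby fibers. For a twistor family, the real twistor lines form a slice. On it, $\frac i2\omega_1$ is the K\"ahler form of $g$ for $J_0$; see \cite[Theorem~3.3]{HKLR}. This proves c).
\end{proof}

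For the $\Gamma$-equivariant family over $U$ constructed in \cite{GS}, part a) gives $\Gamma$-equivariant metrics in the conformal classes of \cite[Theorem~7.4]{GS}.

We will use the Extension Theorem of \cite{BKS}, see also \cite[Theorem~5.14]{GS}. It states that a marked family of IHS manifolds whose period map embeds a compact curve extends over a neighborhood of that curve in the period domain. Combined with c), it shows that the set of realized cycles is open. It also shows that small deformations of twistor cycles carry complex-hyperk\"ahler metrics in every dimension. Finally, a slice can be approximated by a real-analytic map. So a realized cycle is always realized by a real-analytic metric, as required in \cite{GS}.

\part{Obstructions and existence}

\section{The discriminant and differentiably trivial families}

From now on we consider K3 surfaces only.

\subsection{The discriminant}
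Let $C$ be a complex cycle spanning $V$, and let $\delta_V$ be the orthogonal projection of a root $\delta$ to $V$. Then
\[
q_\delta(C)=\langle\delta_V,\delta_V\rangle
\]
is a holomorphic function on $C_1(\Omega)$. It is non-constant, since it takes all non-negative values on real cycles.

\begin{lemm}[Equations of the discriminant]\label{equations}\mbox{}
\begin{enumerate}
\item For $p\in C\cap H_\delta$ we have $q_\delta(C)=\langle\delta,k(C,p)\rangle^2$. Consequently $\D_\delta=\{q_\delta=0\}$.
\item If $C\notin\D_\delta$, then $\langle\delta,k(C,p)\rangle$ takes opposite values at the two points $p\in C\cap H_\delta$.
\item The sets $\{q_\delta\in\R_{\le0}\}$, $\delta\in\Delta$, form a locally finite family. In particular, $\D$ is a closed analytic hypersurface.
\end{enumerate}
\end{lemm}

\begin{proof}
If $p=[x]\in C\cap H_\delta$, then $\delta_V$ lies in $V\cap x^\perp=\C x\oplus\C k$. This gives the formula in a). At a zero of the quadratic polynomial $\langle\delta,x(\zeta)\rangle$, the number $\langle\delta,k\rangle$ equals $\frac i2$ times its derivative. This gives the description of $\D_\delta$, and also b).

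If $q_\delta(C)\in\R_{\le0}$ and $p\in C\cap H_\delta$, then $\delta$ is orthogonal to $\Pi_p\oplus\R\kappa(C,p)$. This three-space is positive by Lemma~\ref{positive}. As $C$ varies in a compact set, we obtain a compact set of positive three-spaces. Only finitely many roots are orthogonal to a member of such a set, which proves c).
\end{proof}

\begin{exam}[Tangent cycles near the real locus]
Let $e_1,e_2,e_3$ be an orthonormal basis of a positive real three-space in $\delta^\perp$. For small $t\neq0$, let $V$ be spanned by $e_1+t\delta$, $e_2+it\delta$ and $e_3$. The plane $V\cap\delta^\perp$ is spanned by $e_1+ie_2$ and $e_3$, so it is degenerate. Thus the cycle of $V$ is tangent to $H_\delta$ without being contained in it. Since $\langle\cdot,\bar\cdot\rangle$ is positive on $V$, the transversality asserted in \cite[Lemma~3.6]{GS} fails for these cycles. We do not use that lemma.
\end{exam}

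\subsection{Linking numbers}
Let $\G^+_\R$ be the contractible manifold of positive three-spaces in $\Lambda_\R$. Those orthogonal to a given root form a closed contractible submanifold of codimension three. These submanifolds are locally finite and meet in codimension at least six. Let $\G^\circ$ be their complement.

Trivialize the tautological bundle over $\G^+_\R$. Orthogonal projection of $\delta$ then defines a map $\G^\circ\to\R^3\setminus\{0\}$. For $\varphi\colon S^2\to\G^\circ$, we denote the degree of the composition by $\ell_\delta(\varphi)$. By general position, $\G^\circ$ is simply connected, and the linking numbers $\ell_\delta$ identify $\pi_2(\G^\circ)=H_2(\G^\circ)$ with $\bigoplus_{\Delta/\pm1}\Z$.

\begin{prop}[Baraglia]\label{baraglia}
Let $X\to S^2$ be a marked differentiable fiber bundle with fiber $M$, equipped with fiberwise Ricci-flat metrics. Let $\varphi\colon S^2\to\G^\circ$ assign to each fiber its space of self-dual harmonic forms. Then $X$ is trivial if and only if $\ell_\delta(\varphi)=0$ for all $\delta\in\Delta$.
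\end{prop}

\begin{proof}
By the Torelli Theorem for Einstein metrics, $X$ is the pullback under $\varphi$ of the universal family over $\G^\circ$; see \cite[Section~3]{Bar}. So $X$ is trivial if $\varphi$ is null-homotopic.

The converse is contained in \cite[Theorems~1.2 and~1.4]{Bar}. We recall the reason. For the spin$^c$-structure with $c_1=2\delta$, the Seiberg--Witten moduli space has expected dimension $-2$. For a Ricci-flat metric the unperturbed equations have no solution, because the scalar curvature vanishes and $\delta$ is not anti-self-dual. On a trivial bundle, this applies both to the given family of metrics and to a constant one. By the wall-crossing formula \cite{LL}, the two family invariants differ by $\pm\ell_\delta(\varphi)$.
\end{proof}

\begin{theo}[Differentiably trivial families]\label{trivial}
For a complex cycle $C$, the following are equivalent.
\begin{enumerate}
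\item The cycle $C$ does not lie on $\D$.
\item Some marked family of K3 surfaces over $C$, with period map the inclusion, is trivial as a differentiable fiber bundle.
\end{enumerate}
In particular, no cycle on $\D$ is realized.
\end{theo}

\begin{proof}
Let $X\to C$ be any marked family with period map the inclusion. K\"ahler metrics are stable under small deformations, so a partition of unity gives a smooth family of K\"ahler classes $\kappa_p$. Yau's theorem yields a smooth family of Ricci-flat metrics, with $\varphi(p)=\Pi_p\oplus\R\kappa_p$.

In our trivialization of the tautological bundle, the direction of $\kappa_p$ is a map $C\to S^2$. It pulls $TS^2$ back to the plane bundle $(\Pi_p)$, which has Euler number $\pm2$ because $C$ is a conic. So this map has degree $d=\pm1$. Two maps $S^2\to S^2$ have as coincidence number the sum of their degrees. Hence the direction of the projection of $\delta$ has coincidence number $\ell_\delta+d$ with that of $\kappa_p$, and $\ell_\delta-d$ with that of $-\kappa_p$. These coincidences occur exactly at the points $p\in C\cap H_\delta$, and their type is the sign of $\langle\delta,\kappa_p\rangle\ne0$. There are two cases.

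If this sign is constant on $C\cap H_\delta$, then one of the two coincidence numbers vanishes, and $\ell_\delta\ne0$. Otherwise $C\cap H_\delta$ consists of two transverse points with opposite signs. Then $|\ell_\delta+d|=|\ell_\delta-d|=1$, and so $\ell_\delta=0$.

If $C\in\D_\delta$, then $C\cap H_\delta$ is connected and we are in the first case. By Proposition~\ref{baraglia}, b) implies a).

Now let $C\notin\D$ and put $\kappa_p=\Re(e^{i\vartheta}k(C,p))$. For small $\vartheta\in\R$, these classes lie in the positive cones. There are only countably many pairs $(\delta,p)$ with $p\in C\cap H_\delta$, and $\langle\delta,k(C,p)\rangle\ne0$ for each of them. So we can choose $\vartheta$ such that every $\kappa_p$ lies in a Weyl chamber. These chambers define a continuous, hence holomorphic, lift of $C$ to the Burns--Rapoport moduli space of marked K3 surfaces \cite{BR}. Pulling back the universal family gives a family over $C$ with K\"ahler classes $\kappa_p$. By Lemma~\ref{equations}\,b), every root is in the second case. The family is therefore trivial by Proposition~\ref{baraglia}.

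Finally, the twistor space of an elliptic triple on $M$ is differentiably trivial by construction.
\end{proof}

\begin{coro}[A maximal domain for the universal deformation]\label{maximal}
The set
\[
U^\sharp=\{C\in C_1(\Omega)\mid q_\delta(C)\notin\R_{\le0}\text{ for all }\delta\in\Delta\}
\]
is open, dense and $\Gamma$-stable. The marked twistor families extend to a marked holomorphic family over the universal conic above $U^\sharp$. This family extends to no larger open subset of $C_1(\Omega)$.
\end{coro}

\begin{proof}
The first claim follows from Lemma~\ref{equations}\,c). For $C\in U^\sharp$ and $p\in C$, the class $\kappa(C,p)$ lies in a Weyl chamber. As above, these chambers define the family.

Suppose that it extends over a neighborhood of a cycle $C$ with $q_\delta(C)\in\R_{\le0}$, and choose $p\in C\cap H_\delta$. Consider the manifold $I=\{(C',p')\mid p'\in C'\cap H_\delta\}$ near $(C,p)$. It is generically finite over $C_1(\Omega)$, so its part above $U^\sharp$ is dense. The sign of $\delta$ on the K\"ahler cone is locally constant on $I$. Hence $\Re\langle\delta,k\rangle$ does not change sign near $(C,p)$, and it vanishes at this point. But $\langle\delta,k\rangle$ is a holomorphic square root of $q_\delta$ on $I$, so it is non-constant. This contradicts the open mapping theorem.
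\end{proof}

\section{Sections near a node}\label{node}

\subsection{Orbifold cycles}
Let $\overline M$ be a compact connected four-dimensional orbifold whose singular points are \emph{nodes}, that is, modeled on $\R^4/\pm1$. Let $\omega$ be an elliptic triple on $\overline M$. Its twistor space $Z=\overline M\times\P^1$ is singular along the sections $\Sigma_1,\dots,\Sigma_l$ through the nodes. Blowing these up gives a smooth family $X\to\P^1$ with exceptional divisors $E_i$.

\begin{defi}[Orbifold cycles]
Suppose that the fibers of $X$ are K3 surfaces and that, for some marking, $[\omega(\zeta)]$ is a quadratic parametrization of a complex cycle $C_0$. We then call $C_0$ an \emph{orbifold cycle}. Its \emph{vanishing roots} $\delta_1,\dots,\delta_l$ are the classes of the fibers of $E_i\to\Sigma_i$.
\end{defi}

Let $\iota_0\colon\P^1\to C_0$ be the period map. By the Extension Theorem, $X=\iota_0^*\cX$ for a marked family $\cX\to O$ over a neighborhood $O$ of $C_0$ in $\Omega$.

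For the rest of this section we fix one node and drop its index. A uniformizing chart $\widetilde B\subset\R^4$ at the node gives a double cover $\widetilde Z=\widetilde B\times\P^1$ of a neighborhood of $\Sigma$. The normal bundle of $\Sigma$ in $\widetilde Z$ is $\O(1)^{\oplus2}$. We shrink $\widetilde B$ whenever necessary.

\subsection{A smooth ambient space}
For $u,v\in\C^2$ we write
\[
\eps(u,v)=u^1v^2-u^2v^1,\qquad \eps(du\wedge dv)=du^1\wedge dv^2-du^2\wedge dv^1 .
\]
Let $\C^*$ act by $(u,v)\mapsto(\lambda u,\lambda^{-1}v)$. Then $\eps\colon\{u\ne0\}/\C^*\to\C$ is the simultaneous resolution of the deformation of a node. It is the versal deformation of the neighborhood of a $(-2)$-curve \cite{Lau}. In other words, near a $(-2)$-curve in a fiber, every smooth family of surfaces is induced from it by a function on the base. We need a version of this model along all of $\Sigma$.

\begin{lemm}[Equivariant model]\label{cox}
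There are a complex manifold $\cY$ with a $\C^*$-action, an invariant holomorphic map $\pi\colon\cY\to O$, and an embedding $\widetilde Z\subset\cY$ over $\iota_0$, with the following properties.
\begin{enumerate}
\item Near each point of $\Sigma$, the manifold $\cY$ is equivariantly isomorphic to
\[
\{(u,v,o)\in\C^2\times\C^2\times O\mid\eps(u,v)=a(o)\},
\]
where $a$ is a reduced local equation of $H_\delta$. In this chart, $\widetilde Z$ is given by $u=v$ and $o\in C_0$.
\item The sets $\{u\ne0\}$ glue to an open subset of $\cY$ whose quotient by $\C^*$ is a neighborhood of $E$ in $\cX$. On $\widetilde Z\setminus\Sigma$, the quotient map is the natural map to $X$.
\item We have $T_\cY|_\Sigma\cong\iota_0^*T_{H_\delta}\oplus\O(1)^{\oplus2}\oplus\O(1)^{\oplus2}$, where the summands have weights $0$, $1$ and $-1$.
\end{enumerate}
\end{lemm}

\begin{proof}
By versality, near each fiber of $E\to\Sigma$ the family $\cX$ has the form $\{u\ne0,\ \eps(u,v)=a(o)\}/\C^*$. A relative symplectic form is $\frac12\Phi\,\eps(du\wedge dv)$ for a unit $\Phi(u\otimes v,o)$. If we regard $a$ as an independent variable, the period of this form over $\delta$ is holomorphic in $(a,o)$ and vanishes for $a=0$. So the non-unit $a(o)$ divides a reduced equation of the smooth hypersurface $H_\delta$. It is therefore itself such an equation.

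The maps $(u,v,o)\mapsto(u\otimes v,o)$ are Remmert reductions. They glue to a proper map $\varpi$ from a neighborhood of $E$ onto a complex space $\cZ\supset\Sigma$, and $R^h\varpi_*\O_\cX=0$ for $h>0$. Let $\sI$ be the ideal of $X$ in $\cX$. Locally over $O$ it has a Koszul resolution, so $R^h\varpi_*\sI=0$ for $h>0$ as well. For the sheaf-theoretic restrictions we get
\[
H^2(E;\sI|_E)=H^2(\Sigma;(\varpi_*\sI)|_\Sigma)=0 .
\]
Indeed, $\Sigma$ is a union of two closed discs, and the discs and their intersection have bases of Stein neighborhoods in $\cZ$ by \cite{Siu}. The kernel of $\O_\cX^*\to\O_X^*$ along $E$ is isomorphic to $\sI$. Hence every line bundle defined near $E$ in $X$ extends to a neighborhood of $E$ in $\cX$.

The blow-up of $\widetilde Z$ along $\Sigma$ is a double cover of a neighborhood of $E$ in $X$, branched along $E$. Its odd functions form a line bundle $\sL_0$ with $\sL_0^2\cong\O(-E)$, which has degree one on the fibers of $E\to\Sigma$. Extend $\sL_0$ to a line bundle $\sL$, and let $\cY$ be the analytic spectrum of $\bigoplus_{h\in\Z}\varpi_*\sL^h$ over $\cZ$. Since $R^1\varpi_*\O_\cX=0$, the bundle $\sL$ is locally over $\cZ$ isomorphic to the bundle whose sections are the functions of weight one in $(u,v)$. So the algebra is locally generated by $u$ and $v$, subject to $\eps(u,v)=a$. This gives the charts and the quotient map. The charts are smooth because $da\ne0$.

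Sections of $\sL_0^h$ are functions on $\widetilde Z\setminus\Sigma$, and they extend over $\Sigma$ by Hartogs' theorem. This defines a map $\widetilde Z\to\cY$. In a chart, $u^1$ and $u^2$ generate $\sL_0$, so they are fiber coordinates on $\widetilde Z$. The section $v/u$ of $\sL_0^{-2}\cong\O(E)$ vanishes simply along $E$. Hence $v=f^2u$ on $\widetilde Z$ for an even unit $f$. We extend $f$ locally to $\cZ$ and replace $(u,v)$ by $(fu,f^{-1}v)$. This completes the proof of a) and b).

The fixed locus $\{u=v=0\}$ maps isomorphically to an open subset of $H_\delta$. By a), the normal bundle of $\Sigma$ in $\widetilde Z$ projects isomorphically onto each of the two other weight spaces. This gives c).
\end{proof}

\subsection{Coordinates on the space of curves}
Let $\cQ$ be a small neighborhood of $\iota_0$ in the space of holomorphic maps $\P^1\to O$. Let $\cP$ be a small neighborhood of $\P^1=\Sigma\subset\cY$ in the space of holomorphic maps $\P^1\to\cY$. The tangent bundles of $\Omega$ and $H_\delta$ are globally generated. So both spaces are smooth, by Lemma~\ref{cox}\,c).

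Fix a chart as in Lemma~\ref{cox} at the point $\zeta=0$ of $\Sigma$. For $\iota\in\cQ$ write
\[
a(\iota(\zeta))=\alpha_0+\alpha_1\zeta+\alpha_2\zeta^2+\cdots .
\]
The normal bundle of $H_\delta$ has degree two on $C_0$. Therefore the differentials of $\alpha_0,\alpha_1,\alpha_2$ at $\iota_0$ are independent, with common kernel $H^0(\iota_0^*T_{H_\delta})$. We complete these functions to coordinates $(\alpha,\tau)$ on $\cQ$.

For $\gamma\in\cP$, the components $u$ and $v$ have expansions
\begin{equation}\label{expansion}
(u(\zeta),v(\zeta))=(u_0,v_0)+\zeta(u_1,v_1)+\zeta^2\rho(\zeta).
\end{equation}
By Lemma~\ref{cox}\,c), the jet $y=(u_0,v_0,u_1,v_1)\in\C^8$ and $\tau(\pi\circ\gamma)$ form coordinates on $\cP$. The locus $y=0$ consists of the maps into the fixed locus, since it contains them and has the same dimension. Hence $\rho$ is a holomorphic function of $(\zeta,y,\tau)$ that vanishes for $y=0$. The curve $\gamma$ lies over $\iota$ if and only if it has the same $\tau$ and
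\begin{equation}\label{over}
\eps(u(\zeta),v(\zeta))\equiv\alpha_0+\alpha_1\zeta+\alpha_2\zeta^2\pmod{\zeta^3}.
\end{equation}

Lift each $\iota\in\cQ$ to a quadratic parametrization $x_\iota$, holomorphically in $\iota$. Let $\Theta_\iota(\zeta)$ be the $2$-form of class $x_\iota(\zeta)$ on $\cX_{\iota(\zeta)}$. For a smooth family of curves $\gamma$ over a fixed $\iota$, we put $\omega(\zeta)=\ev_\zeta^*\Theta_\iota(\zeta)$. In every chart,
\begin{equation}\label{forms}
\omega(\zeta)=\tfrac12\,\Phi\,\eps(du(\zeta)\wedge dv(\zeta))
\end{equation}
for a holomorphic unit $\Phi(u\otimes v,\zeta,\iota)$. If $\iota(\P^1)\not\subset H_\delta$, then $u(\zeta)\ne0$ except for at most two values of $\zeta$. Formula \eqref{forms} extends $\omega(\zeta)$ holomorphically over these values. Thus $\omega(\zeta)$ is a quadratic polynomial of closed forms with $\omega(\zeta)^2=0$. It depends on the curves only modulo $\C^*$.

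\subsection{Rescaling}
From now on we assume $\alpha_0=0$. Put
\begin{gather*}
\mu_0=\eps(u_0,v_0),\qquad\mu_1=\eps(u_0,v_1)+\eps(u_1,v_0),\qquad\mu_2=\eps(u_1,v_1),\\
R=\tfrac12\bigl(\eps(u_0,v_1)-\eps(u_1,v_0)\bigr),\qquad
\Lev(\alpha_1)=\{y\mid\mu_0=0,\ \mu_1=\alpha_1,\ \mu_2=0\}.
\end{gather*}
We will correct points of $\Lev(\alpha_1)$ to curves over $\iota$ by the shift
\[
y^w=(u_0,\ v_0,\ u_1+wu_0,\ v_1-wv_0),\qquad w\in\C .
\]
On $\Lev(\alpha_1)$ the shift preserves $\mu_0$ and $\mu_1$, and $\mu_2(y^w)=2wR(y)$.

A \emph{scale} is a pair $(r,b)\in\R_{>0}\times\C^*$. It defines rescaled quantities by
\[
(u_0,v_0)=rb\,(u_0',v_0'),\qquad(u_1,v_1)=r\,(u_1',v_1'),\qquad
\alpha_1'=\frac{\alpha_1}{r^2b},\qquad\alpha_2'=\frac{\alpha_2}{r^2}.
\]

\begin{lemm}[Rescaling]\label{rescale}
For every $A\ge1$ there is an $\epsilon_A>0$ such that the following holds whenever $r,|b|,|\alpha_2'|\le\epsilon_A$. Let $y\in\Lev(\alpha_1)$ satisfy $|y'|\le A$ and $|R(y')|\ge1/A$.
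\begin{enumerate}
\item There is exactly one $w$ with $|w|<1$ such that $(y')^w$ is the rescaled jet of a curve $\gamma(y)$ over $\iota$. It depends holomorphically on $y$ and $\iota$, and
\[
w=\frac{\alpha_2'}{2R(y')}+O(b).
\]
\item Let $u'(\zeta),v'(\zeta)$ be the linear polynomials with coefficients $(y')^w$. Up to a non-zero constant factor, the forms of the family $\gamma(y)$ satisfy, coefficientwise,
\[
\omega(b\zeta)=\tfrac12\eps(du'(\zeta)\wedge dv'(\zeta))+O(b).
\]
\end{enumerate}
The terms $O(b)$ and their first derivatives in $y'$ are bounded by $|b|$ times a constant depending only on $A$.
\end{lemm}

\begin{proof}
By \eqref{expansion}, we have
\[
(rb)^{-1}(u(b\zeta),v(b\zeta))=(u_0',v_0')+\zeta(u_1',v_1')+b\,\zeta^2\,r^{-1}\rho(b\zeta).
\]
Since $\rho$ vanishes for $y=0$, the function $r^{-1}\rho(b\zeta)$ is uniformly bounded for $|y'|\le8A$ and $|\zeta|\le1$. In \eqref{over}, the constant and linear terms are therefore $\mu_0(y')=0$ and $\mu_1(y')=\alpha_1'$. The quadratic term is $\mu_2(y')+e(y')=\alpha_2'$, with a holomorphic function $e=O(b)$.

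So the condition on $w$ is $2wR(y')+e((y')^w)=\alpha_2'$. By Rouch\'e's theorem, this equation has exactly one solution in the unit disc whenever $|y'|<2A$ and $|R(y')|>1/(2A)$. Cauchy's estimates give a). For b), insert the expansion into \eqref{forms} and use that $\Phi(u\otimes v,b\zeta,\iota)=\Phi(0,0,\iota)(1+O(b))$.
\end{proof}

By uniqueness, $\gamma(y)$ is $\C^*$-equivariant wherever it is defined. In unscaled coordinates the shift parameter is $w/b$. Hence a second admissible scale $(\tilde r,\tilde b)$ gives the same curve as soon as $|w\tilde b/b|<1$.

\subsection{Coordinates on the neck}
For $\xi,\eta\in\C^2$ with $\eps(\xi,\eta)\ne0$, consider the point
\begin{equation}\label{neckcoords}
u_0=v_0=\xi,\qquad u_1=\eta+\nu,\qquad v_1=\eta-\nu .
\end{equation}
It has $R=\eps(\xi,\eta)$, $\mu_1=-2\eps(\xi,\nu)$ and $\mu_2=-2\eps(\eta,\nu)$. So it lies in $\Lev(\alpha_1)$ precisely for $\nu=-\alpha_1\eta/(2R)$. We call this the point of $\Lev(\alpha_1)$ with \emph{coordinates} $(\xi,\eta)$. The shift replaces $\nu$ by $\nu+w\xi$. For the linear polynomials with coefficients \eqref{neckcoords},
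\begin{equation}\label{neckforms}
\tfrac12\eps(du(\zeta)\wedge dv(\zeta))=d(\xi^1+\zeta\eta^1)\wedge d(\xi^2+\zeta\eta^2)-\zeta^2\,d\nu^1\wedge d\nu^2 .
\end{equation}

The contribution of $\alpha_2$ will not decay along the neck, so we have to compute it exactly. It gives the metric of Sparling and Tod \cite{ST}.

\begin{lemm}[The limit metric]\label{ST}
Let $\alpha\in\C$ and $\nu=\alpha\xi/(2R)$. Then \eqref{neckforms} is a holomorphic triple with metric
\[
\eps(d\xi,d\eta)+\frac{\alpha^2}{4R^3}\,\sigma^2,\qquad\text{where }\sigma=\eps(\xi,d\xi).
\]
\end{lemm}

\begin{proof}
Put $w=\alpha/(2R)$. We have $dR=\eps(d\xi,\eta)+\eps(\xi,d\eta)$ and $\eps(d\xi,\eta)\wedge\sigma=R\,d\xi^1\wedge d\xi^2$. Hence
\[
d\nu^1\wedge d\nu^2=w^2\,d\xi^1\wedge d\xi^2-\frac{w^2}R\,dR\wedge\sigma=-\frac{w^2}R\,\eps(\xi,d\eta)\wedge\sigma .
\]
It follows that \eqref{neckforms} has the form \eqref{normalform} with $e=d\xi$ and $f=d\eta-(w^2/R)\,\sigma\xi$. Its metric $\eps(e,f)$ is the one stated.
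\end{proof}

\section{Smoothing complex-hyperk\"ahler orbifolds}

\begin{theo}[Smoothing Theorem]\label{smoothing}
Let $C_0$ be an orbifold cycle with vanishing roots $\delta_1,\dots,\delta_l$. Then $C_0$ has a neighborhood in $C_1(\Omega)$ in which every cycle outside $\D_{\delta_1}\cup\dots\cup\D_{\delta_l}$ is realized.
\end{theo}

\subsection{Straightening a slice at a node}
Let $\widetilde S$ be the space of sections of $\widetilde Z$ near $\Sigma$, with its holomorphic triple. For these sections we have $u(\zeta)=v(\zeta)=\xi+\zeta\eta+\cdots$. The coordinates $(\xi,\eta)$ identify $\widetilde S$ with a neighborhood of $0\in\C^4$. Let $g_0$ be the metric at $0$. The sections $\{z\}\times\P^1$ form an odd slice $\psi\colon\widetilde B\to\widetilde S$.

Fix a smooth function $\chi\colon\R\to[0,1]$ that equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$.

\begin{lemm}[Straightening]\label{straighten}
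Let $P\subset\C^4$ be a real four-plane without non-zero null vectors of $g_0$. Then $\psi$ can be modified in an arbitrarily small ball about $0$ to an odd slice $\psi_1$ that agrees near $0$ with a linear isomorphism $\R^4\to P$. For $z\ne0$, the section $\psi_1(z)$ is disjoint from $\Sigma$.
\end{lemm}

\begin{proof}
Call a real-linear map $L\colon\R^4\to\C^4$ elliptic if the quadratic form $L^*g_0$ has no non-trivial real zero. By the theorem of Finsler and Calabi \cite{Cal}, some complex multiple of such a form has positive definite real part. Thus these forms are non-degenerate, and they form a connected set. The map $L\mapsto L^*g_0$ is a principal $\operatorname{O}(4,\C)$-bundle over this set. So the space of elliptic maps has at most two components, and a reflection of $\R^4$ acts transitively on them. We may therefore choose a smooth path $L_h$, $h\in[0,1]$, of elliptic maps from $L_0=d\psi_0$ to a map $L_1$ with image $P$.

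For small $\epsilon>0$, put $h(z)=\chi(\epsilon\log(\epsilon/|z|))$ and
\[
\psi_1(z)=L_{h(z)}z+\chi(|z|/\epsilon)\,(\psi(z)-L_0z).
\]
This equals $\psi$ for $|z|\ge\epsilon$ and $L_1$ near $0$. For $|z|\le\epsilon$ we have $\psi_1=L_hz+O(|z|^2)$ and $d\psi_1=L_h+O(\epsilon)$. So $\psi_1$ is a slice if $\epsilon$ is small. By ellipticity, the normal field $L_hz$ along $\Sigma$ has everywhere length at least a fixed multiple of $|z|$. This gives the last claim.
\end{proof}

Let $j(z^1,z^2)=(-\bar z^2,\bar z^1)$, so that $\eps(z,jz')$ is the standard Hermitian product. The expansion in the proof of Lemma~\ref{rescale} also applies to $\widetilde S$, where $u=v$. It shows that $g_0$ is proportional to $\eps(d\xi',d\eta')+O(b)$. Hence Lemma~\ref{straighten} applies to the plane
\begin{equation}\label{plane}
P_b=\{(bz,jz)\mid z\in\C^2\}
\end{equation}
for all sufficiently small $b\ne0$.

\subsection{Proof of the Smoothing Theorem}

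\subsubsection*{Setup}
Let $C_n\to C_0$ be a sequence of cycles outside $\bigcup_i\D_{\delta_i}$. It suffices to show that some $C_n$ is realized, so we may pass to subsequences. Choose parametrizations $\iota_n\to\iota_0$ of the $C_n$.

Steps 1 to 4 are carried out at each node separately. Choose one of the two points of $C_n\cap H_\delta$. After a convergent sequence of M\"obius transformations, we may assume that it has parameter $\zeta=0$. This change of coordinate may depend on the node, since it does not affect ellipticity. In the notation of Section~\ref{node}, the maps $\iota_n$ then satisfy
\[
\alpha_0=0,\qquad\alpha_1\ne0,\qquad\alpha_1\to0,\qquad\alpha_2\to0 .
\]
We may also assume that $\alpha_1/|\alpha_1|$ converges to some $e^{i\vartheta}$. We make no assumption on the ratio $\alpha_1/\alpha_2$.

The construction involves three positive constants, which do not depend on $n$. We first choose $K\ge2$ large and $\beta$ small, and then $\varrho$ small. Finally we let $n\to\infty$.

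\subsubsection*{Step 1: The model}
Consider the real subspace $u_1=jv_0$, $v_1=ju_0$ of $\C^8$. On it, the forms $\frac12\eps(du(\zeta)\wedge dv(\zeta))$ of the linear polynomials are those of flat $\mathbb H^2$, and $(\mu_0,\mu_1,\mu_2)$ is the hyperk\"ahler moment map of $S^1\subset\C^*$. The intersection of this subspace with $\Lev(1)$ is
\[
\{\eps(u_0,v_0)=0,\ |u_0|^2-|v_0|^2=1\}.
\]
Its quotient by $S^1$ is the Eguchi--Hanson space \cite{HKLR}. The induced triple is Riemannian, hence elliptic. On this set we have $u_0\ne0$ and $R\ge\frac12$.

Put $s=(|u_0||v_0|)^{1/2}$. A point with $s>0$ is $S^1$-equivalent to one with $u_0=\lambda s\theta$ and $v_0=\lambda^{-1}s\theta$, where $\theta\in S^3$ and $s^2(\lambda^2-\lambda^{-2})=1$. Acting by $\lambda^{-1}$, we see that modulo $\C^*$ it has coordinates
\[
(\xi,\eta)=(s\theta,\ F_0(s)\,j\theta),\qquad F_0(s)=\Bigl(s^2+\frac1{4s^2}\Bigr)^{1/2},\qquad\theta\in S^3/\pm1 .
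\]

We now change the profile $F_0$. Choose a smooth positive function $F$ with
\[
F=F_0\ \text{ for }s\le2K,\qquad\frac K{2s}\le\frac{sF'(s)}{F(s)}\le\frac{3K}s\ \text{ for }s\ge K .
\]
Then $F_\infty=\lim_{s\to\infty}F(s)$ is finite. For $s\ge K$ we have $F(s)\ge K$ and $F(s)\ge e^{-3}F_\infty$. Fix also, once and for all, a smooth function $G$ on $[0,4]$ with $G(0)=1$, $G'>0$, and $G(t)=t$ for $t\ge3$. There are constants $c_0,c_1>0$ with $c_0t\le tG'/G\le c_1$. Put
\[
r_0=\frac{\varrho}{\beta F_\infty},\qquad b_0=\frac{\alpha_1}{r_0^2},\qquad t=\frac{|\alpha_1|\,s}{r_0\varrho},\qquad H(s)=F(s)\,G\bigl(\chi(s/K)\,t\bigr).
\]

Let $N_n^{\mathrm{in}}$ be the part $\{t\le4\}$ of the Eguchi--Hanson space. In the scale $(r_0,b_0)$ we have $\alpha_1'=1$. Using this scale, we map $N_n^{\mathrm{in}}$ to $\Lev(\alpha_1)$, modulo $\C^*$, as above but with $F_0$ replaced by $H$. Nothing changes for $s\le K/2$. In unscaled coordinates the map is
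\begin{equation}\label{model}
\xi=\frac{\alpha_1}{r_0}\,s\,\theta=\frac{\alpha_1}{|\alpha_1|}\,\varrho t\,\theta,\qquad\eta=r_0H(s)\,j\theta .
\end{equation}
In the next two steps we check that the correction $y\mapsto\gamma(y)$ is defined on $N_n^{\mathrm{in}}$, and that it produces an elliptic triple.

\subsubsection*{Step 2: The core $s\le2K$}
Here we use the scale $(r_0,b_0)$. On this compact set, $t\to0$ and hence $H/F_0\to1$ smoothly. The rescaled jets satisfy the bounds of Lemma~\ref{rescale} for some $A$ depending only on $K$. We choose $\varrho$ so small that $r_0\le\epsilon_A$. Since $b_0\to0$ and $\alpha_2'\to0$, the lemma applies for large $n$. It shows that the rescaled forms converge to the Eguchi--Hanson triple. So they form an elliptic triple for large $n$.

\subsubsection*{Step 3: The neck $s\ge K$}
Near a point with parameter $s_*$, we use the scale
\[
r=r_0H(s_*),\qquad b=b_0s_*/H(s_*).
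\]
In this scale \eqref{model} becomes $\xi'=(s/s_*)\theta$ and $\eta'=(H(s)/H(s_*))\,j\theta$. At $s=s_*$ we have $R=1$ and
\begin{equation}\label{sizes}
r\le\frac{4\varrho}\beta,\qquad|b|=\frac{\beta tF_\infty}{H}\le e^3\beta t,\qquad\alpha_1'=\frac1{sH}\le\frac1{Ks},\qquad|\alpha_2'|\le\frac{|\alpha_2|}{r_0^2}.
\end{equation}
So Lemma~\ref{rescale} applies with an absolute constant $A$, provided that $\beta$ and $\varrho/\beta$ are small and $n$ is large. We may assume $|w|<\frac12$, so that nearby values of $s_*$ give the same curves. For $K\le s\le2K$, the ratio $b/b_0$ is bounded above and below, and $w\to0$. Hence the curves also agree with those of Step~2.

After the shift we have $\nu'=\alpha_2'\xi'/(2R)+O(|b|+\alpha_1')$, together with first derivatives. By Lemma~\ref{rescale}\,b) and \eqref{neckforms}, the rescaled forms differ from the triple of Lemma~\ref{ST} by $O(|b|+\alpha_1')$. For large $K$ and small $\beta$, they are therefore a holomorphic triple in $(\xi',\eta')$, with metric
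\begin{equation}\label{neckmetric}
g=\eps(d\xi',d\eta')+\frac{(\alpha_2')^2}{4R^3}\,\sigma^2+O(|b|+\alpha_1').
\end{equation}

We restrict $g$ to the tangent space of $N_n^{\mathrm{in}}$ at $s=s_*$. The logarithmic derivative $m=sH'/H$ satisfies
\begin{equation}\label{margin}
\frac K{2s}+c_0t\le m\le3+c_1 .
\end{equation}
We have $d\xi'=\theta\,ds/s+d\theta$ and $d\eta'=j(m\theta\,ds/s+d\theta)$. Since $|\theta|=1$, this gives
\[
\Re\eps(d\xi',d\eta')=m\Bigl(\frac{ds}s\Bigr)^2+|d\theta|^2,\qquad\sigma=\eps(\theta,d\theta).
\]
The key point is that $\sigma$ has no radial component, so that $|\sigma|\le|d\theta|$. For $|\alpha_2'|\le1$, we obtain from \eqref{sizes} and \eqref{neckmetric} that
\[
\Re g\ \ge\ m\Bigl(\frac{ds}s\Bigr)^2+\frac34|d\theta|^2-c_2\Bigl(e^3\beta t+\frac1{Ks}\Bigr)\Bigl(\Bigl(\frac{ds}s\Bigr)^2+|d\theta|^2\Bigr).
\]
The constant $c_2$ does not depend on $K$, $\beta$, $\varrho$ or $n$. We choose $K$ and $\beta$ with
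\[
4c_2\le K^2,\qquad2c_2e^3\beta\le c_0,\qquad c_2(4e^3\beta+K^{-2})\le\tfrac14 .
\]
Then \eqref{margin} yields $\Re g\ge\frac m2(ds/s)^2+\frac12|d\theta|^2$. So $\Re g$ is positive definite. In particular, the tangent space is totally real and contains no null vector. The triple is thus elliptic on the whole neck.

\subsubsection*{Step 4: The collar $3\le t\le4$}
Here $H=F(s)t$ and $s\to\infty$. As a function of $(t,\theta)$, the map \eqref{model} therefore converges in $C^1$ to
\[
(\xi,\eta)=\bigl(e^{i\vartheta}\varrho t\,\theta,\ \beta^{-1}\varrho t\,j\theta\bigr).
\]
This is an annulus in the plane $P_b$ of \eqref{plane}, with $b=\beta e^{i\vartheta}$. The plane does not depend on $\varrho$. We apply Lemma~\ref{straighten} to it. Then we choose $\varrho$ so small that the linear part of $\psi_1$ covers $P_b\cap\{|\xi|\le5\varrho\}$.

For $\iota=\iota_0$, the section of $\widetilde Z$ with coordinates $(\xi,\eta)$ has the jet \eqref{neckcoords} with $\nu=0$. By the uniqueness in Lemma~\ref{rescale}, it is the corrected curve. The correction depends holomorphically on $\iota$. Hence on the collar the curves $\gamma(y)$ converge, in $C^1$, to the sections given by $\psi_1$. These avoid $\Sigma$, so $u\ne0$ along them. By Lemma~\ref{cox}\,b), for large $n$ the curves on the collar define regular sections of $\iota_n^*\cX$.

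\subsubsection*{Step 5: Conclusion}
Straighten the tautological slice of $\overline M$ at every node as in Step~4, and remove the neighborhoods $\{|\xi|<3\varrho\}$ of the nodes. This leaves a compact manifold $N^{\mathrm{out}}$ with boundary, together with a slice in the space of regular sections of $X$. By Theorem~\ref{canonical}\,a), applied over $\cQ$, this slice deforms to maps from $N^{\mathrm{out}}$ to the spaces of regular sections of $\iota_n^*\cX$.

On each collar we now have two sequences of maps to these spaces, one from $N^{\mathrm{out}}$ and one from $N_n^{\mathrm{in}}$. Both converge in $C^1$ to the same slice. We interpolate between them along short fiberwise geodesics, using a fixed cut-off function of $t$. The interpolated maps have the same $C^1$-limit, so they are slices for large $n$. Gluing the pieces along the collars gives a closed connected four-manifold $N$ with an elliptic triple $\omega$.

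Let $\zeta$ be such that $\iota_n(\zeta)$ lies on none of the $H_{\delta_i}$. Then $u(\zeta)\ne0$ for all our curves. So evaluation defines a smooth map $\ev_\zeta\colon N\to\cX_{\iota_n(\zeta)}$ with $\ev_\zeta^*\Theta_{\iota_n}(\zeta)=\omega(\zeta)$. By ellipticity it is a local diffeomorphism. Its target is simply connected, so it is a diffeomorphism. The admissible $\zeta$ form the complement of a finite set, which is connected. They therefore all induce the same marking of $N\cong M$. For this marking $[\omega(\zeta)]=x_{\iota_n}(\zeta)$, and so $C_n$ is realized.\qed

\begin{rema}[The cycle does not determine the metric]\label{nottorelli}
Suppose that $l=1$. In the proof we were free to choose either point $p$ of $C\cap H_\delta$. Since $u_0\ne0$ on $N_n^{\mathrm{in}}$, evaluation at the chosen point is also a diffeomorphism onto $\cX_p$. Hence $\delta$ is effective there. By the proof of Theorem~\ref{trivial}, $-\delta$ is effective at the other point. The two choices thus give metrics with the same periods and the same positive cones, whose marked twistor spaces are not isomorphic. If $C_0$ is real, this happens in particular for twistor cycles near $C_0$.
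\end{rema}

\section{The question of Fels--Huckleberry--Wolf and Looijenga}

\begin{theo}[Realized cycles near nodal and Kummer cycles]\label{main}
There is a $\Gamma$-stable open set $W\subset C_1(\Omega)$, containing all nodal real cycles and all Kummer cycles, such that a cycle $C\in W$ is realized if and only if $C\notin\D$.
\end{theo}

\begin{proof}
The discriminant and the set of realized cycles are both $\Gamma$-stable. By Theorems~\ref{trivial} and~\ref{smoothing}, it suffices to show that nodal real cycles and Kummer cycles are orbifold cycles.

Let $C_0$ be a nodal real cycle and $p\in C_0$. Choose a marked K3 surface with period $p$ such that $\kappa(C_0,p)$ lies in the closure of its K\"ahler cone. The curves orthogonal to this class are disjoint $(-2)$-curves. By \cite{KT}, the orbifold obtained by contracting them carries a Ricci-flat K\"ahler metric in the class $\kappa(C_0,p)$. Its hyperk\"ahler triple is elliptic and has period cycle $C_0$.

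Now let $C_0$ be a Kummer cycle, and let $T$ be the real torus underlying the Kummer surface in question. The orthogonal complement of the sixteen roots in $\Lambda_\R$ is $H^2(T;\R)$, with a positive multiple of its intersection form. A quadratic parametrization of $C_0$ is therefore represented by constant forms $\omega(\zeta)$ on $T$. The wedge product of constant forms is determined by its integral. So we have pointwise
\[
\omega(\zeta)^2=0,\qquad\omega_0\wedge\omega_2\ne0,\qquad\omega(\zeta)\wedge\overline{\omega(\zeta)}>0 .
\]
Thus $\omega$ is an elliptic triple on $T/\pm1$. The linear complex structures on $T$ with the given orientation form a connected space. We may therefore transport the given marking to the resolutions of $(T/\pm1,J_\zeta)$, and the resulting period cycle is $C_0$.
\end{proof}

\begin{theo}[Every cycle is realized up to isogeny]\label{isogeny}
Let $C$ be any complex cycle. Then $\phi(C)$ is realized for all $\phi$ in a non-empty open subset of $G_0$. This subset contains isometries of $\Lambda_\Q$.
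\end{theo}

\begin{proof}
Let $C$ span $V$. The real space $(V+\overline V)\cap\Lambda_\R$ has dimension at most six. By Lemma~\ref{positive}, it contains the positive three-space $\Pi_p\oplus\R\kappa(C,p)$. So it lies in a subspace of signature $(3,3)$. The group $G_0$ acts transitively on such subspaces, and the orthogonal complement of the sixteen Kummer roots is one of them. Hence $\phi(C)$ is a Kummer cycle for some $\phi\in G_0$. In particular, the open set $\{\phi\in G_0\mid\phi(C)\in W\}$ is non-empty.

The non-zero quadratic form $z\mapsto\langle z_V,z_V\rangle$ does not vanish identically on the orbit $G_0\delta=\{z\in\Lambda_\R\mid\langle z,z\rangle=-2\}$. So for every root $\delta$, the real-analytic function $\phi\mapsto q_\delta(\phi(C))$ on $G_0$ is not identically zero. By Lemma~\ref{equations}, we have $\phi(C)\notin\D$ on a dense open subset of $G_0$. The first claim now follows from Theorem~\ref{main}. The second follows because rational isometries are dense in $G_0$, as the Cayley transform shows.
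\end{proof}

The signature of $\langle\cdot,\bar\cdot\rangle$ on $V$ is constant on $G_0$-orbits. So there are realized cycles on which this form is degenerate or indefinite, cf.\ \cite[Example~3.5]{GS}. By contrast, it is positive definite for all cycles in the neighborhood $U$ of Greb and Schwald.

\section{Open questions and future directions}

\subsubsection*{The complement of the discriminant}
Theorems~\ref{trivial} and~\ref{main} suggest asking whether the realized cycles are exactly those outside $\D$. We have not proved this. The first open case is that of cycles near a real cycle whose orbifold has a singularity worse than a node. Our neck is adapted to a single zero of a single root, and it does not cover that case. A continuity argument on all of $C_1(\Omega)\setminus\D$ would need a priori bounds for slices in the non-compact spaces of sections.

\subsubsection*{Fibers of the period map}
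By Remark~\ref{nottorelli}, a moduli space of complex-hyperk\"ahler metrics on $M$ has several sheets over $C_1(\Omega)\setminus\D$. It would be interesting to describe them, and to know how many isotopy classes of slices a given family has.

\subsubsection*{Higher dimensions}
Lemma~\ref{positive} and Theorem~\ref{canonical} hold for all IHS manifolds. The natural candidate for the discriminant is obtained by replacing roots with the classes that define the walls of K\"ahler cones. Our proof of the obstruction uses Seiberg--Witten theory, so it is limited to surfaces.

\end{document}
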